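\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wt}{\widetilde}
\newcommand{\shom}{\mathcal{H}om}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\square$\vspace{2mm}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{Div}
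\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{center}
\LARGE\textbf{McKay Correspondence for Orders over Arbitrary Surface Singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Over an algebraically closed field of characteristic zero, Chan proved a derived McKay correspondence for canonical orders of every type except $DL_n$. We prove it for all canonical orders over all complete normal local domains of dimension two. Mixed characteristic, imperfect residue fields and wild ramification are allowed. We also show that the equivalence characterises canonical orders. More generally, an order has a non-commutative resolution exactly when it is log terminal, and the derived category of its minimal resolution then embeds in that of the non-commutative one. No classification is used, and both resolutions are constructed in the course of the proof.
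\end{abstract}

Throughout, $(R,\m,k)$ is a complete noetherian normal local domain of dimension two with fraction field $K$. There is no hypothesis on $k$ or on the characteristic.

\section{Introduction}

For a finite group $G<SL_2(\mathbb C)$, Kapranov and Vasserot [KV] showed that the minimal resolution of $\Spec\mathbb C[[s,t]]^G$ is derived equivalent to $\mathbb C[[s,t]]*G$. In the minimal model program for orders [CI05], the role of these singularities is taken by the canonical orders. Over an algebraically closed field of characteristic zero they were classified in [CHI], and each is reflexive Morita equivalent to a ring $\varepsilon k[[s,t]]*G'$. Going through the list, Chan [C, theorem~1.1] proved that this ring is derived equivalent to the minimal resolution of the order, leaving type $DL_n$ open.

Over a general base there is no such list and no group $G'$ to work with, but the statement still makes sense. Let $B$ be a {\em tame} $R$-order in a central simple $K$-algebra. This means that $B$ is reflexive and is hereditary in codimension one; it does not exclude wild ramification. All maximal orders and all normal orders are tame. A {\em non-commutative resolution} of $B$ is a reflexive Morita equivalent order of global dimension two. If one exists, it is unique up to Morita equivalence. In the setting of [C] it is $\varepsilon k[[s,t]]*G'$.

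\begin{thm}\label{tmain}
The following are equivalent for a tame $R$-order $B$.
\begin{enumerate}
\item $B$ is canonical.
\item $B$ has a terminal resolution $(X,\cA)$ and a non-commutative resolution $A$ for which there is an $R$-linear exact equivalence $D^b(\mathrm{coh}\,\cA)\simeq D^b(\mathrm{mod}\,A)$.
\end{enumerate}
When they hold, $B$ has a minimal resolution, and any minimal resolution can be used in (2).
\end{thm}

This contains Chan's theorem and the case $DL_n$. The next result gives the exact range in which $A$ exists, and the form which the correspondence takes there.

\begin{thm}\label{tlt}
A tame $R$-order has a non-commutative resolution $A$ if and only if it is log terminal. It then has a minimal resolution $(X,\cA)$, and there is a semiorthogonal decomposition
\[ D^b(\mathrm{mod}\,A)=\langle\,\mathcal C,\ D^b(\mathrm{coh}\,\cA)\,\rangle. \]
Here $\mathcal C$ is generated by the simple $A$-modules attached to the non-special indecomposable reflexive modules. It is zero exactly when the order is canonical.
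\end{thm}

Special modules are defined in section~\ref{sfull}. They can be counted by a single formula, which generalises [C, theorem~1.2].

\begin{thm}\label{tnum}
Let $B$ be log terminal, and let $r$ be the number of exceptional curves of a minimal resolution. For a height one prime $C$ of $R$, let $s_C$ be the number of simple $B_C$-modules. Then $B$ has exactly
\[ 1+r+\sum_C(s_C-1) \]
special indecomposable reflexive modules. If $B$ is canonical, these are all the indecomposable reflexive modules.
\end{thm}

Let us describe the closest earlier work besides [C]. Over an algebraically closed field of characteristic zero, the first sentence of theorem~\ref{tlt} is due to Chan, Hacking and Ingalls [CHI], building on Artin [A]; see also [RV]. For complex quotient singularities, the rest is the special McKay correspondence of Wunram [Wu], Van den Bergh [V] and Ishii--Ueda [IU]. Ishii and Ueda also find a full exceptional collection in $\mathcal C$, which we do not attempt here. Orders of global dimension two are described by stacks in [FIOS] and [D], under restrictions on the base. Chan and Ingalls [CI21] construct terminal resolutions over arithmetic surfaces when the index is prime to the residue characteristics. In [CI22] they show that terminal orders there have global dimension two, under hypotheses which include prime degree greater than five.

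Our arguments use ramification theory only through the different. Section~\ref{sorders} sets up discrepancy in this generality. Section~\ref{seuler} introduces the main tool, which is the minimisation of a local Euler characteristic. In section~\ref{sblowup} we blow up a pair of reflexive modules, and show that for a canonical order the result is crepant. Section~\ref{sfinite} shows that such blow-ups terminate. Section~\ref{sfull} constructs full sheaves and proves that canonical orders have finite representation type, and section~\ref{scover} extends this to log terminal orders. The three theorems are deduced in section~\ref{smckay}.

\section{Discrepancy of tame orders}\label{sorders}

In this section we fix definitions and collect some elementary facts.

Put $Z=\Spec R$ and $U=Z-\{\m\}$. A {\em surface over $Z$} is a normal integral scheme $X$ with a projective birational morphism $f:X\to Z$. A {\em curve} is a prime divisor, and curves defining the same valuation are identified. A curve is {\em exceptional} if it lies over $\m$. Any other curve is finite over $Z$, so it has only one closed point. Lengths $\ell$, Euler characteristics $\chi$ and intersection numbers are computed over $R$. We write $\ell_C$ for length at the generic point of $C$. For $\cO_{X,C}$-lattices in a common vector space, put
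\[ [L':L]=\ell_C(L'/L\cap L')-\ell_C(L/L\cap L'). \]
We use the birational geometry of excellent surfaces freely [L69], [L78]. This includes resolution of surfaces and of the curves on them, and negative definiteness. It also includes the fact that each exceptional curve is reached from a regular surface by blowing up its centre finitely often.

Fix a central simple $K$-algebra $Q$ of dimension $n^2$. An order $\cA\subset Q$ on $X$ is {\em tame} if it is reflexive and each $\cA_C$ is hereditary. We recall the structure of $\cA_C$ from [Re, \S39]. For a maximal order $\Gamma$ over a discrete valuation ring, let $\Gamma[s]\subset M_s(\Gamma)$ consist of the matrices which are upper triangular modulo $\rad\Gamma$. The completion of $\cA_C$ is Morita equivalent to some $\Gamma[s_C]$. The radical $J_C$ of $\cA_C$ is invertible, and there are integers $e_C\geq1$, $d_C\geq0$ with
\[ J_C^{e_C}=\m_C\cA_C,\qquad \{x\in Q\mid \trd(x\cA_C)\subset\cO_{X,C}\}=J_C^{-d_C}. \]
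For a maximal order, $J_C$ is principal, $e_C$ divides $n^2$, and $e_C,d_C$ depend only on $C$ and the Brauer class. Passing from $\Gamma$ to $\Gamma[s]$ multiplies both $e_C$ and $d_C+1$ by $s$.

Write $C^\circ=C/e_C$ and $\Div\cA=\bigoplus\mathbb ZC^\circ$. For a reflexive left $\cA$-module $\cM$ and $D=\sum i_CC^\circ$, let $\cM(D)$ be the reflexive module with stalks $J_C^{-i_C}\cM_C$. A rational section of the dualising module $\omega_R$ fixes all the divisors $K_X$. Put
\[ K_\cA=K_X+\sum_Cd_CC^\circ. \]
In residue characteristic zero, $d_C=e_C-1$ and this is the canonical divisor of [CI05]. For reflexive modules, the reduced trace gives
\begin{equation}\label{edual}
\shom_X(\shom_\cA(\cM,\cN),\omega_X)=\shom_\cA(\cN,\cM(K_\cA)).
\end{equation}
Indeed, this can be checked in codimension one, where it reduces to $\cM=\cN=\cA$.

Let $B\subset Q$ be a tame $R$-order. A {\em model} of $B$ is a surface $X$ over $Z$ together with a tame order $\cA$ equal to $B$ over $U$. It is {\em maximal} if $\cA_E$ is maximal for each exceptional $E$. Every surface over $Z$ carries a maximal model.

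\begin{defn}
Suppose that $mK_B=\dv g$ for some $m\geq1$ and $g\in K^*$. On maximal models write $K_\cA=f^*K_B+\sum a(E)E$, and put $\lambda(E)=a(E)+1/e_E$. Then $B$ is {\em terminal}, {\em canonical} or {\em log terminal} if, respectively, $a(E)>0$, $a(E)\geq0$ or $\lambda(E)>0$ for every exceptional curve $E$.
\end{defn}

The existence of $m$ and $g$ is part of each condition. For non-exceptional $C$ we put $\lambda(C)=1/e_C$. Since $(d_E+1)/e_E$ is the same for all hereditary orders, every model satisfies
\begin{equation}\label{elog}
K_\cA-f^*K_B=\sum_E\big(\lambda(E)E-E^\circ\big).
\end{equation}
Replacing each exceptional stalk $\cA_E$ of a maximal model by $\cA_E[m]$ gives a model of $M_m(B)$, which we call {\em refined}. When using refined models we tacitly replace $B$ by $M_m(B)$. On such a model $f^*K_B\in\Div\cA$. Hence (\ref{elog}) shows that $B$ is log terminal if and only if $K_\cA\geq f^*K_B$ on all refined models.

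\begin{lemma}\label{lcomplete}
Let $(X,\cA)$ be a model, $x\in X$ a closed point and $\hat\cO$ the completed local ring at $x$.
\begin{enumerate}
\item The order $\hat\cA_x$ is tame, its exceptional curves are the curves with centre $x$, and canonical divisors commute with completion. In particular, if $K_B$ and $K_{\hat\cA_x}$ are $\mathbb Q$-Cartier, such a curve $E$ satisfies
\begin{equation}\label{etrans}
a(E)=a(E;\hat\cA_x)+\ord_E(K_\cA-f^*K_B).
\end{equation}
\item Every surface over $\Spec\hat\cO$ is the base change of a surface $X'\to X$ which is isomorphic to $X$ away from $x$.
\end{enumerate}
\end{lemma}
\pf (1) This uses only that $\cO_{X,x}$ is excellent. Base change to $\hat\cO$ is a regular morphism, and it preserves normality and dualising sheaves. A curve upstairs lies either over the generic point, where the order is Azumaya, or over a curve $C$, with ramification index one and separable residue extension. In the second case $J_C$ generates the radical, which is thus invertible. So the order stays hereditary, with the same $e_C,d_C$. If $C$ lies over $x$, the residue extension is trivial and maximality is also preserved. Resolving $X$ and blowing up closed points shows that the two sets of curves over $x$ agree.

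(2) The surface is the blow-up of a fractional ideal $I$. After scaling, $I\subset\hat\cO$ and $I$ lies in none of the finitely many height one primes containing $\m$. Then $\hat\cO/(I+\m\hat\cO)$ has finite length. As $R$ is complete, $\hat\cO/I$ is finite over $R$, and $\cO_{X,x}$ surjects onto it by Nakayama's lemma. So $\Spec\hat\cO/I$ is a closed subscheme of $X$ whose ideal completes to $I$ and which has no closed point other than $x$. Blow it up. \epf

A {\em terminal resolution} is a maximal model all of whose completions $\hat\cA_x$ are terminal. Following [CHI], it is {\em minimal} if $K_\cA\cdot E\geq0$ for all exceptional $E\subset X$. A maximal model is {\em crepant} if $K_\cA=f^*K_B$. A minimal resolution of a canonical order is crepant, by negative definiteness.

We turn to reflexive $B$-modules. They satisfy the Krull--Schmidt theorem. We write $\rk M=\dim_KKM$ and $\tau M=M(K_B)$. The order $B$ has {\em finite type} if it has only finitely many indecomposable reflexive modules. The orders reflexive Morita equivalent to $B$ are the $A=\End_B(M)^{op}$ with $M$ reflexive and a generator in codimension one, and $\Hom_B(M,-)$ then identifies the two categories of reflexive modules [RV, \S1.2]. Over a tame order, the reflexive modules are the second syzygies. So $A$ has global dimension two exactly when every indecomposable is a summand of $M$. Thus a non-commutative resolution exists if and only if $B$ has finite type, and it is unique up to Morita equivalence.

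Two reflexive modules lie in the same {\em genus} if they are isomorphic at each height one prime. A genus is given by a $Q$-module and the choice of an isomorphism class of lattice in it at each of the finitely many $C$ with $s_C>1$. The genera therefore embed in a free abelian group of rank
\[ \rho=1+\sum_C(s_C-1), \]
which they generate. We say that $B$ has {\em class number one} if modules in the same genus are always isomorphic.

\begin{lemma}\label{lgenus}
\begin{enumerate}
\item If $B$ has class number one, every reflexive module is projective. In particular, $B$ has finite type and global dimension two.
\item If $B$ has finite type, the class group of $R$ is torsion.
\item Suppose that $I\subset\rad B$ is an invertible ideal, and that $B/I$ is a product of maximal orders over complete discrete valuation rings. Then $B$ has class number one.
\end{enumerate}
\end{lemma}
\pf (1) Given $M$, take $j$ large and choose a complement to $M_C$ in $B_C^j$ wherever $s_C>1$. These are the localisations of a reflexive module $N$, and $M\oplus N$ lies in the genus of $B^j$.

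(2) Twisting by a Weil divisor $D$ permutes the indecomposables, so $B(jD)\simeq B$ for some $j\geq1$. Taking determinants shows that $n^2jD$ is principal.

(3) If $M$ is reflexive then so is $I\otimes_BM=IM$. Hence $M/IM$ has positive depth and is projective over $B/I$. Also $\mathrm{Tor}_1(B/I,M)=0$, so $M$ is projective and is determined by $M/IM$. The latter is determined by its ranks over the factors of $B/I$, and these depend only on the genus. \epf

\section{Local Euler characteristics}\label{seuler}

In this section we obtain lower bounds on discrepancies from hypotheses on reflexive modules. We use the local Euler characteristic of Wahl [Wa]. For a coherent torsion-free sheaf $\cH$ on $X$, put
\[ q(\cH)=H^0(U,\cH)/H^0(X,\cH),\qquad h(\cH)=\ell\,q(\cH)+\ell\,H^1(X,\cH)\in\mathbb N. \]
Since $H^2(X,-)=0$, the long exact sequence gives two rules. If $\cH\subset\cH'$ agree over $U$, then
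\begin{equation}\label{eh1}
h(\cH)-h(\cH')=\chi(\cH'/\cH).
\end{equation}
If $0\to\cH'\to\cH\to\cH''\to0$ is exact, then
\begin{equation}\label{eh2}
h(\cH)=h(\cH')+h(\cH'')-\ell\,\mathrm{coker}\big(H^0(U,\cH)\to H^0(U,\cH'')\big).
\end{equation}
Now let $\cH$ be reflexive, put $\cH^D=\shom(\cH,\omega_X)$, and let $\vee$ denote the Matlis dual. By Grothendieck and local duality, $H^i_\m(X,\cH)=H^{2-i}(X,\cH^D)^\vee$, and $H^1(U,\cH)\to H^2_\m(X,\cH)$ is dual to the restriction $H^0(X,\cH^D)\to H^0(U,\cH^D)$. The local cohomology sequence becomes
\begin{equation}\label{efour}
0\to q(\cH)\to H^1(X,\cH^D)^\vee\to H^1(X,\cH)\to q(\cH^D)^\vee\to0,
\end{equation}
where the last term is the image of $H^1(X,\cH)$ in $H^1(U,\cH)$.

Fix a model $(X,\cA)$. A {\em lattice for} a reflexive $B$-module $M$ is a reflexive $\cA$-submodule $\cM\subset KM$ equal to $M$ over $U$. It is given by an arbitrary choice of an $\cA_E$-lattice in $KM$ for each exceptional $E\subset X$. Write $h(\cM,\cN)=h(\shom_\cA(\cM,\cN))$. By (\ref{edual}) and (\ref{efour}),
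\begin{equation}\label{eserre}
h(\cM,\cN)=h(\cN,\cM(K_\cA)).
\end{equation}

Fix a lattice $\cG$ for a module $G$. Let $\mu(M)$ be the least value of $h(\cG,\cM)$ as $\cM$ runs over the lattices for $M$. A lattice attaining it is {\em optimal}.

\begin{lemma}\label{lopt}
\begin{enumerate}
\item $\mu(M\oplus M')=\mu(M)+\mu(M')$.
\item Let $M$ be a summand of $G$. Suppose that $\mu(N)\geq\mu(M)+\mu(M')$ for every $N$ in the genus of $M\oplus M'$. If $\cM,\cM'$ are optimal lattices for $M,M'$, then every homomorphism $M'\to\tau M$ maps $\cM'$ into $\cM(K_\cA)$.
\end{enumerate}
\end{lemma}
\pf (1) Direct sums of lattices give one inequality. Let $\cV$ be any lattice for $M\oplus M'$. Put $\cM=\cV\cap KM$, and let $\cM'$ be the reflexive hull of $\cV/\cM$. The map $\shom(\cG,\cV)\to\shom(\cG,\cM')$ is split over $U$ and is onto in codimension one. So (\ref{eh1}) and (\ref{eh2}) give $h(\cG,\cV)\geq h(\cG,\cM)+h(\cG,\cM')$.

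(2) Let $\cH=\shom(\cM,\cM')$. A class in $H^1(X,\cH)$ gives a locally split extension $\cN$ of $\cM$ by $\cM'$. It is a lattice for some $N$ in the genus of $M\oplus M'$. If the class is non-zero on $U$, then $\Hom(G,N)\to\Hom(G,M)$ is not onto, and (\ref{eh2}) gives $h(\cG,\cN)<\mu(M)+\mu(M')$. This is excluded, so $q(\cH^D)=0$ by (\ref{efour}). Now use (\ref{edual}). \epf

We shall read off discrepancies as follows. Suppose that $mK_B=\dv g$ and that $\sigma:P\to\tau P$ is an isomorphism, viewed as an automorphism of $KP$. Such a $\sigma$ exists for any $P$ of the form $\bigoplus_{i=0}^{m-1}\tau^iM$. Then $g\sigma^m$ is an automorphism of $P$, so $\dv\det\sigma=-(\rk P)f^*K_B$ on $X$. Hence any lattice $\cP$ for $P$ on a maximal model satisfies
\begin{equation}\label{eindex}
[\cP_E:\sigma\cP(-K_\cA)_E]=a(E)\rk P.
\end{equation}

\begin{prop}\label{pterm}
An order of class number one is terminal.
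\end{prop}
\pf By lemma~\ref{lgenus}, $K_B$ is $\mathbb Q$-Cartier. Let $E$ be an exceptional curve on a maximal model. Choose $P\neq0$ and $\sigma$ as above, and a lattice $\cP$ for $P$. For rational $t\in[0,1]$, consider the function
\[ h_t(\cM)=(1-t)\,h(\cP,\cM)+t\,h(\cP(E),\cM) \]
on lattices for $P$. It is proportional to $h(\cG,\cM)$ for some $\cG=\cP^i\oplus\cP(E)^j$. If $\cM,\cM'$ both minimise $h_t$, then lemma~\ref{lopt} gives $\sigma\cM'(-K_\cA)\subset\cM$. So $[\cM'_E:\cM_E]\leq a(E)\rk P$ by (\ref{eindex}), and the same holds with $\cM,\cM'$ interchanged.

Suppose $a(E)\leq0$. Then $[\cM_E:\cP_E]$ has the same value $i(t)$ for all minimisers of $h_t$. A subset of $\mathbb N^2$ has only finitely many minimal elements. Hence $[0,1]$ is covered by finitely many closed intervals with rational ends, on each of which a single lattice minimises $h_t$. So $i(t)$ is constant. But if $\cM$ minimises $h_0$, then $\cM(E)$ minimises $h_1$, so $i(1)>i(0)$. \epf

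Here is an example of what can happen in the wild case. Let $k$ have characteristic $p$ and let $c\in k-k^p$. Let $\alpha$ be a $k$-automorphism of order $p$ of $k[[s,t]]$ which acts freely on the punctured spectrum. The order $k[[s,t]][z;\alpha]/(z^p-c)$ is local with residue field $k(c^{1/p})$, and the Koszul complex shows that it has global dimension two. So it has class number one and is terminal. Its centre is the wild quotient singularity $k[[s,t]]^\alpha$.

\begin{prop}\label{plt}
An order of finite type is log terminal.
\end{prop}
\pf Again $K_B$ is $\mathbb Q$-Cartier. On a refined model, let $\cG_0$ be a lattice for the sum of all the indecomposables, and put $\cG=\bigoplus_{i=0}^{m-1}\cG_0(if^*K_B)$. Choose an indecomposable $M$ which minimises $\mu(M)/\rk M$, and an optimal lattice $\cM$ for it. As $\cG(f^*K_B)\simeq\cG$, the lattice $\cM(f^*K_B)$ is optimal for $\tau M$, and $\mu(\tau M)=\mu(M)$. By additivity, every $N$ of rank $2\rk M$ has $\mu(N)\geq2\mu(M)$. Lemma~\ref{lopt}(2), applied to the identity of $\tau M$, gives $\cM(f^*K_B)\subset\cM(K_\cA)$. Hence $K_\cA\geq f^*K_B$. \epf

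\section{Blowing up a pair of modules}\label{sblowup}

Partial resolutions of rational singularities can be obtained by blowing up reflexive modules; see [GI]. In this section we give a version for orders, in which one blows up two modules of the same genus.

We need a result from linear algebra. A set $\Theta$ of $v\times v$ matrices over a field $\kappa$ {\em shrinks} a subspace $W\subset\kappa^v$ if the span $\Theta W$ has smaller dimension than $W$. Suppose that $\kappa$ is infinite and that $\{\theta_i\}$ shrinks no subspace. Then for some $d\leq v+1$ there are $Y_i\in M_d(\kappa)$ with $\sum\theta_i\otimes Y_i$ invertible. This is [IQS, theorem~1.5]; a linear bound on $d$ was first found by Derksen and Makam [DM].

\begin{lemma}\label{lmatrix}
For $v,c\geq1$ there is an integer $w=w(v,c)$ with the following property. Let $\kappa_1,\ldots,\kappa_c$ be infinite extension fields of $k$. For each $j$, let $\{\theta_{ij}\}_i\subset M_v(\kappa_j)$ shrink no subspace. Then there are $Y_i\in M_w(k)$ such that $\sum_i\theta_{ij}\otimes Y_i$ is invertible for every $j$.
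\end{lemma}
\pf Put $d=(v+1)!$. Each $\det\sum_i\theta_{ij}\otimes Y_i$ is a non-zero polynomial of degree $vd$ in the entries of $d\times d$ matrices $Y_i$. Choose $t$ with $2^t>ctvd$, and put $w=dt$. If $k$ is infinite, take a $k$-point where none of the polynomials vanishes and repeat it $t$ times along the diagonal.

If $k$ is finite, let $k'/k$ have degree $t$. For each $j$ and each of the $t$ embeddings $k'\to\bar\kappa_j$ over $k$, the $j$-th polynomial vanishes on at most a fraction $vd/|k'|$ of the $k'$-points. So some point avoids all these sets. Apply the regular representation $k'\subset M_t(k)$ to its entries. \epf

\begin{prop}\label{pblowup}
Suppose that $K_B$ is $\mathbb Q$-Cartier and that $B$ does not have class number one. Then there is a surface $X\neq Z$ over $Z$ with an ample Cartier divisor $H$ such that
\[ \sum_{E\subset X}a(E)\,H\cdot E\leq0. \]
\end{prop}
\pf Let $P\not\simeq P'$ lie in the same genus. Add $\bigoplus_{i=1}^{m-1}\tau^iP$ to both modules, and then double them. We may thus assume that there is an isomorphism $\sigma:P\to\tau P$, and that the ring $\End P$ is generated by its units. Identify $KP$ and $KP'$ with one $Q$-module $V$, of dimension $v$ over $K$. Put $\Theta=\Hom(P,P')$.

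{\em Step 1: lattices at one curve.} We use elementary modifications in the manner of Langton [La]. Let $E$ be an exceptional curve with uniformiser $\pi$, and let $\Gamma$ be a maximal order at $E$. Consider pairs of $\Gamma$-lattices $L,L'\subset V$ such that $L\oplus L'$ is stable under $\End(P\oplus P')$. One such pair is $\Gamma P,\Gamma P'$. Since $\Theta$ contains a non-zero scalar, $[L':L]$ is bounded below. Choose a pair which minimises it.

We claim that $\Theta$, acting from $L/\pi L$ to $L'/\pi L'$, shrinks no subspace. The function $\delta(W)=\dim W-\dim\Theta W$ satisfies
\[ \delta(W+W')+\delta(W\cap W')\geq\delta(W)+\delta(W'), \]
so there is a smallest subspace $W$ maximising it. The units of $\End P$ and of $\Gamma$ preserve $\delta$, and hence $W$. Both rings are generated by their units, the second because $\Gamma/\rad\Gamma$ is simple. So the preimages of $W$ and $\Theta W$ form another pair of the same kind. Its index is $[L':L]-\delta(W)$, whence $\delta(W)\leq0$ as claimed.

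By lemma~\ref{lmatrix}, some $\phi:P^w\to P'^w$ maps $L^w$ onto $L'^w$. The integer $w=w(v,1)$ does not depend on $E$.

{\em Step 2: the blow-up.} Let $I$ be the fractional ideal generated by the determinants over $K$ of all $\phi:P^w\to P'^w$. Let $X$ be its normalised blow-up, and choose a maximal model on $X$. Step~1 gives lattices $\cP,\cP'$ for $P,P'$ to which all homomorphisms extend. Put $H=w\sum_C[\cP'_C:\cP_C]\,C$.

If $\det\phi\neq0$, the cokernel of $\phi:\cP^w\to\cP'^w$ has divisor $H+\dv\det\phi\geq0$. For each curve $C$, some $\phi$ makes the coefficient of $C$ vanish. This follows from step~1 if $C$ is exceptional, and from $P_C\simeq P'_C$ otherwise. Hence the ample invertible sheaf $I\cO_X$ equals $\cO_X(H)$. Near any point it is generated by some $\det\phi$, and there $\phi$ is an isomorphism by reflexivity. In particular $X\neq Z$, since $P^w\not\simeq P'^w$.

Apply lemma~\ref{lmatrix} again, now to all the exceptional curves of $X$ at once, and replace the modules and lattices by suitable powers. This multiplies $H$ by a positive integer. We arrive at the following situation. The lattices $\cP,\cP'$ are locally isomorphic, of rank again denoted $v$. There is a map $\phi:\cP\to\cP'$ which is an isomorphism at the generic point of every exceptional curve, and $\det\phi$ is a section of $\cO_X(H)$.

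{\em Step 3: a Riemann--Roch formula.} For a lattice $\cF$ for $P$, put $\psi(\cF)=h(\cF,\cP')-h(\cF,\cP)$. We claim that
\begin{equation}\label{err}
\psi(\cF')-\psi(\cF)=\frac1{n^2}\sum_E[\cF'_E:\cF_E]\,H\cdot E.
\end{equation}
We may assume $\cF\subset\cF'$. Put $\cN=\shom(\cF,\cP)/\shom(\cF',\cP)$, and define $\cN'$ likewise using $\cP'$. By (\ref{eh1}), the left side is $\chi(\cN')-\chi(\cN)$. This is the length of the cokernel of $\phi:\cN\to\cN'$ minus the length of its kernel.

At a closed point $x$, identify $\cP'_x$ with $\cP_x$, so that $\phi\in\Omega:=\End\cP_x$. For a finite $\Omega$-module $W$ supported on the closed fibre, put $\epsilon_x(W)=\ell\,\mathrm{coker}\,\phi-\ell\ker\phi$. This is additive and vanishes on modules of finite length. Each $\Omega_E$ is a maximal order, so it has only one simple module. Hence $\epsilon_x(W)=\sum_Ec_{x,E}\,\ell_E(W)$ for some constants $c_{x,E}$.

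Take for $W$ the stalk of $\cP|_E$ modulo torsion, which has $\ell_E(W)=v$. Then $\epsilon_x(W)$ is the order of vanishing of $\det\phi$ on $E$ at $x$, measured over $R$ [F, lemma~A.3]. So $\sum_xc_{x,E}=H\cdot E/v$. Finally, $\cN_E=\Ext^1_{\cA_E}(\cF'_E/\cF_E,\cP_E)$ has length $[\cF'_E:\cF_E]\,v/n^2$. Indeed, this functor is exact on modules of finite length, $\cA_E$ has one simple module, and $\cA_E/\pi\cA_E$ is sent to $\cP_E/\pi\cP_E$. This proves (\ref{err}).

{\em Step 4: the inequality.} The map $\shom(\cP',\cP)\to\shom(\cP,\cP')$, $\xi\mapsto\phi\xi\phi$, has cokernel with affine support. So it is onto on $H^1$. Both sheaves have $q=0$ by step~2. Hence $h(\cP,\cP')\leq h(\cP',\cP)$. Now (\ref{eserre}), (\ref{err}) and (\ref{eindex}) give
\[ 0\leq h(\cP',\cP)-h(\cP,\cP')=\psi\big(\sigma\cP(-K_\cA)\big)-\psi(\cP)=-\frac v{n^2}\sum_Ea(E)\,H\cdot E. \]
\epf

\begin{cor}\label{cterm}
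An order is terminal if and only if it has class number one. A canonical order which is not terminal has a crepant model with $X\neq Z$.
\end{cor}
\pf Combine propositions~\ref{pterm} and \ref{pblowup}, noting that $H\cdot E>0$ for every exceptional $E\subset X$. \epf

\section{Curves of non-positive discrepancy}\label{sfinite}

In this section $B$ is log terminal, and we show that only finitely many exceptional curves have $a(E)\leq0$. With wild ramification the coefficients $d_C/e_C$ can exceed one, so the usual argument with a log resolution of the centre is not available. We use instead a convexity property of $\lambda$, in the spirit of the valuative tree of [FJ].

Until corollary~\ref{ccrep} all models are refined, so that $K_\cA\geq f^*K_B$. Fix a common multiple $\nu$ of $mn^2$ and of all the indices $e_C$ of $B$. Then $\nu\lambda(C)$ is an integer for every curve, and $\nu D$ is integral for every $D\in\Div\cA$.

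\begin{lemma}\label{ladj}
\begin{enumerate}
\item Let $X$ be $\mathbb Q$-factorial and $C\subset X$ exceptional. Let $C',C''$ be two other curves, passing through two distinct points of $C$ respectively. Then
\[ (K_\cA+C^\circ+C'^\circ+C''^\circ)\cdot C\geq0. \]
\item Let $X$ be regular, and let $C$ be any curve which is regular at the closed point $y$. Blow up $y$, then the point of $C$ above $y$, and so on. Let $F_i$ be the $i$-th new curve. Then $\lambda(F_i)-i\lambda(C)$ is bounded below.
\end{enumerate}
\end{lemma}
\pf For $D\in\Div\cA$ put $\gr(D)=\cA(D)/\cA(D-C^\circ)$. These are torsion-free sheaves on $C$, with products $\gr(D)\otimes\gr(D')\to\gr(D+D')$. Dualising the sequence which defines $\gr(-D)$ gives
\[ \gr(K_\cA+C^\circ+D)=\mathcal Ext^1_X(\gr(-D),\omega_X)=\shom_C(\gr(-D),\omega_C). \]
Let $\Sigma=\cA_C/J_C$, and let $\tilde C$ be the normalisation of $C$ in the centre of $\Sigma$. Let $\eta$ be a rational section of $\omega_{\tilde C}$ which is non-zero on each component. Compose $x\mapsto\trd(x)\eta$ with the duality trace from $\omega_{\tilde C}$ to $\omega_C$, where $\trd$ is the reduced trace of $\Sigma$ over its centre. This gives a rational section $s$ of $\gr(K_\cA+C^\circ)$. The reduced trace form is non-degenerate, so $s$ generates the generic stalk over $\Sigma$. The same then holds for its powers.

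(1) On each component of $\tilde C$ choose points $p',p''$ above the two given points. By Riemann--Roch, $\omega_{\tilde C}(p'+p'')$ has a non-zero section there; use it for $\eta$. Put $D=C'^\circ+C''^\circ$ and $L=K_\cA+C^\circ+D$. A local section of $\gr(-D)$ is integral over $\cO_C$. At the two given points it is topologically nilpotent, because a multiple of $D$ is Cartier. So its reduced trace is regular on $\tilde C$ and vanishes at $p',p''$. Hence $s$ is a global section of $\gr(L)$. If $jL$ is Cartier, multiplication by $s^j$ embeds $\gr(0)$ in $\gr(0)\otimes\cO(jL)$. Comparing Euler characteristics gives $L\cdot C\geq0$.

(2) Choose $\eta$ regular above $y$. Let $p_i:X_i\to X$ be the $i$-th surface, with a refined model $\cA_i$ equal to $\cA$ away from $y$. Put $L_i=K_{\cA_i}+C^\circ$. As $K_{X_i}+C=p_i^*(K_X+C)$, the construction gives the same $s$ on every $X_i$. It is a section of $\gr(L_i)$ at the point of $C$ above $y$. Near this point $L_i=p_i^*L_0+c_iF_i$. By (\ref{elog}) and $K_\cA\geq f^*K_B$, we have $c_i\leq\lambda(F_i)-i\lambda(C)$.

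Trivialise $\cO(\nu L_0)$ at $y$, so that $s^\nu$ becomes a fixed unit of $\Sigma$. If $t$ is a uniformiser of $\cO_{C,y}$, then $t^{\nu c_i}s^\nu$ is integral over $\cO_{C,y}$ for every $i$. Taking norms bounds $c_i$ below. \epf

\begin{prop}\label{plct}
Let $X$ be regular, and let $C$ be a curve which is regular at the closed point $y$. Put $b(E)=\ord_E(C)$. There is an $\epsilon>0$ such that $\lambda(E)\geq\epsilon\,b(E)$ for every curve $E$ with centre $y$.
\end{prop}
\pf Let $Y\to X$ be a sequence of point blow-ups over $y$. The curve $C$ and the new curves form a tree with normal crossings. Consider a path $C=E_0,E_1,\ldots$ in this tree. We also allow the path to end with a non-exceptional curve $C'\neq C$ which meets only the preceding curve of the tree; then $b(C')=0$. Put
\[ \Phi_i=\Phi(E_i,E_{i+1})=(E_i\cdot E_{i+1})\big(\lambda(E_{i+1})b(E_i)-\lambda(E_i)b(E_{i+1})\big). \]
We first find a constant $c\geq1$, independent of $Y$ and of the path, such that
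\begin{equation}\label{eflux}
-c\leq\Phi_i\leq\Phi_j+c\qquad\text{for }i\leq j.
\end{equation}

Contract the new curves which are not on the path. This is possible, and the result is $\mathbb Q$-factorial, because we are over a regular surface [L69, 1.2, 17.1, 27.1]. The nodes of the path are unaffected, and non-adjacent curves remain disjoint. On $X$ write $K_\cA+C^\circ=f^*K_B+\lambda(C)C+\Xi$, where $\Xi\geq0$ does not contain $C$. Let $\Xi'$ be its strict transform on the contracted surface. There, for an interior curve $E_i$ of the path, we have
\[ \Xi'\cdot E_i+\sum_{l=i-1}^{i+1}\lambda(E_l)\,E_l\cdot E_i\geq0,\qquad\sum_{l=i-1}^{i+1}b(E_l)\,E_l\cdot E_i=0. \]
The first relation is lemma~\ref{ladj}(1), and the second says that the pull-back of $C$ has degree zero on $E_i$. Eliminating $E_i^2$ gives $\Phi_i-\Phi_{i-1}\geq-b(E_i)\,\Xi'\cdot E_i$. By the projection formula, the sum of the numbers $b(E_i)\,\Xi'\cdot E_i$ is at most the local intersection number $(\Xi\cdot C)_y$. Finally, $\Phi_0$ is bounded below by lemma~\ref{ladj}(2). This proves (\ref{eflux}).

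Now let $E$ be reached by blowing up its successive centres $y=y_0,\ldots,y_l$. Suppose that $\lambda/b$ is smaller on $E$ than on each curve of the tree through $y_l$. We show that $b(E)\leq b_0:=\nu(\nu+2)c$, so that $\lambda(E)/b(E)\geq1/(\nu b_0)$. By induction on $l$, the proposition then holds with $\epsilon=\min\{\lambda(C),1/(\nu b_0)\}$.

Let $y_j$ be the last centre which lies on only one curve $G$ of the tree. Let $F$ be the curve obtained by blowing it up, and put $d=[k(y_j):k]$. The later centres are nodes of the chain from $G$ to $F$. Adjacent curves of this chain have intersection number $d$, and $b(G)$ divides $b$ on each of them. Let $E'$ be the neighbour of $E$ on the side of $C$. Then $\nu\Phi(E',E)$ is a negative multiple of $d\,b(G)$. So (\ref{eflux}) gives $d\,b(G)\leq\nu c$. If $j=l$, then $b(E)=b(G)$ and we are done.

Otherwise $E$ has a second neighbour $E''$, with $\Phi(E,E'')>0$ and $b(E)=b(E')+b(E'')$. Continue the path to $F$, and then to the strict transform of a non-exceptional curve $C'$ which is regular and transverse to $G$ at $y_j$. We have $\Phi(F,C')=d\,b(G)\lambda(C')\leq\nu c$. Hence (\ref{eflux}) gives
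\[ 0<\Phi(E,E'')-\Phi(E',E)=d\,b(E)\big(\lambda(E')+\lambda(E'')-\lambda(E)\big)\leq(\nu+2)c. \]
The factor in brackets is positive, so it is at least $1/\nu$. Thus $b(E)\leq b_0$. \epf

\begin{thm}\label{tfinite}
A log terminal order has only finitely many exceptional curves with $a(E)\leq0$.
\end{thm}
\pf Call these curves essential. On a regular surface $X$, only finitely many closed points are centres of essential curves. Indeed, at all but finitely many points $y$ of an exceptional curve $C$, the ideal $\cA(-C^\circ)$ is invertible and the quotient by it is a maximal order in $\cA_C/J_C$. There $\hat\cA_y$ is terminal, by lemma~\ref{lgenus}(3) and proposition~\ref{pterm}. So (\ref{etrans}) gives $a(E)>0$ for all $E$ with centre $y$.

It therefore suffices to bound the number $l$ of blow-ups needed to reach an essential curve $E$ from one fixed regular $X$. Write $K_\cA=K_X+\Delta$, and choose $X$ so that the components of $\Delta$ are regular. As $\lambda(E)\leq1$, proposition~\ref{plct} at the finitely many possible centres bounds $\ord_E\Delta$. The coefficient of $E$ in the relative canonical divisor of the $l$ blow-ups is at least $l$. Since $d_E\geq0$ and $K_X+\Delta\geq f^*K_B$, we obtain $0\geq a(E)\geq l-\ord_E\Delta$. \epf

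\begin{cor}\label{ccrep}
Every canonical order has a crepant terminal resolution.
\end{cor}
\pf By theorem~\ref{tfinite}, there is a crepant model with the largest possible number of exceptional curves. Its completions are canonical by (\ref{etrans}). If one of them were not terminal, corollary~\ref{cterm} and lemma~\ref{lcomplete}(2) would give a larger crepant model. \epf

\section{Full sheaves}\label{sfull}

In this section $B$ is log terminal and $(X,\cA)$ is a minimal resolution with $r$ exceptional curves. We construct analogues of the full sheaves of Artin--Verdier [AV] and Wunram [Wu].

By corollary~\ref{cterm} and lemma~\ref{lgenus}, reflexive $\cA$-modules are locally projective and $\cA$ has local global dimension two. So twisting by $K_\cA$ is an exact autoequivalence of $\mathrm{coh}\,\cA$. For reflexive $\cM$ we have $\Ext^i(\cM,-)=0$ for $i\geq2$. Call a coherent module {\em vertical} if it is supported on the closed fibre. For vertical $S$ and coherent $\cF$, Grothendieck duality and (\ref{edual}) give Serre duality
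\begin{equation}\label{esd}
\Ext^i(\cF,S(K_\cA))\simeq\Ext^{2-i}(S,\cF)^\vee,
\end{equation}
and likewise for bounded complexes.

Enlarge $m$ so that $mK_\cA$ is Cartier. Take $\cG=\bigoplus_{i=0}^{m-1}\cA(-iK_\cA)$, and for vertical $S$ put
\[ \deg S=\chi(\shom(\cG,S))=\sum_{i=0}^{m-1}\chi(S(iK_\cA)). \]
A coherent module is {\em positive} if each of its non-zero vertical quotients has positive degree. Positivity passes to quotients and extensions. We have
\[ \deg S(K_\cA)-\deg S=m\sum_E\ell_E(S)\,K_\cA\cdot E\geq0. \]
So twisting by $K_\cA$ preserves positivity. If the resolution is crepant, so does twisting by $-K_\cA$.

\begin{prop}\label{pfull}
Every reflexive $B$-module $M$ has a unique positive lattice $\wt M$ such that $\Ext^1(S,\wt M)=0$ for all positive vertical $S$. Moreover, $\Hom(\wt N,\wt M)=\Hom_B(N,M)$.
\end{prop}
\pf Consider all coherent $\cA$-submodules of $KM$ equal to $M$ over $U$. For $\cM\subset\cM'$ among them, (\ref{eh1}) reads
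\[ h(\cG,\cM)-h(\cG,\cM')=\deg(\cM'/\cM). \]
Non-zero modules of finite length have positive degree, so the minimisers of $h(\cG,-)$ are reflexive. They are thus the optimal lattices. The formula also gives $h(\cG,\cM+\cM')+h(\cG,\cM\cap\cM')=h(\cG,\cM)+h(\cG,\cM')$ for any $\cM,\cM'$. So optimal lattices are closed under intersection. They all contain $\m^{\mu(M)}M$, because $\cA$ is a summand of $\cG$. Hence there is a smallest one, $\wt M$, and it is positive by the formula.

Let $\cV$ be an extension of a positive vertical module $S$ by $\wt M$, and let $S_0$ be its torsion. Then $\cV/S_0$ contains $\wt M$ with quotient $S/S_0$. Optimality forces $S/S_0=0$, so the extension splits.

Finally, let $\cM$ be any lattice for $M$ with the stated vanishing. Let $\cN$ be a positive lattice for $N$ and let $\phi\in\Hom(N,M)$. Then $(\cM+\phi\cN)/\cM$ is positive and vertical. It splits off the torsion-free sheaf $\cM+\phi\cN$, so it is zero. This gives the last assertion, and uniqueness. \epf

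We call the $\wt M$ {\em full sheaves}. By their characterisation, they are closed under extensions and direct summands. We say that $M$ is {\em special} if $\Ext^1(\wt M,\wt N)=0$ for all reflexive $N$.

\begin{prop}\label{pbound}
There are at most $\rho+r$ special indecomposable modules.
\end{prop}
\pf Each reflexive $\cA$-module $\cM$ defines an additive function $\chi(\cM,S)=\chi(\shom(\cM,S))$ of vertical modules $S$. Suppose that $\cM,\cM'$ have the same genus over $U$. They are then isomorphic at every curve of $X$, and so at every completed closed point by corollary~\ref{cterm}. Hence $\chi(\cM,-)-\chi(\cM',-)$ vanishes on modules of finite length. Each $\cA_E$ has one simple module, so this difference is a combination of the $r$ functions $\ell_E$. Therefore the functions $\chi(\cM,-)$ span a space of dimension at most $\rho+r$.

Let $M_1,\ldots,M_t$ be distinct special indecomposables. Put $\cP=\bigoplus\wt M_i$ and $\Lambda=\End(\cP)^{op}$, and let $\Sigma_i$ be the simple $\Lambda$-module attached to $M_i$. Since $\cP$ has no higher self-extensions,
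\[ \RHom(\cP,\cP\otimes^L_\Lambda\Sigma_i)=\Sigma_i. \]
The cohomology sheaves of $\cP\otimes^L_\Lambda\Sigma_i$ are vertical. The spectral sequence computing the left side has only two columns, so it degenerates. Hence one of these sheaves, say $S_i$, has $\chi(\wt M_j,S_i)\neq0$ exactly when $j=i$. So the functions $\chi(\wt M_j,-)$ are linearly independent. \epf

\begin{cor}\label{ccan}
If $B$ is canonical, every reflexive module is special and $B$ has finite type.
\end{cor}
\pf A minimal resolution exists by corollary~\ref{ccrep}, and any such is crepant. For reflexive $N$, put $S=\wt N/\m\wt N$. Then $S(-K_\cA)$ is positive, so $\Ext^1(\wt M,S)=0$ by (\ref{esd}) and proposition~\ref{pfull}. As $\Ext^1(\wt M,-)$ is right exact, this group is $\Ext^1(\wt M,\wt N)\otimes_Rk$. Now apply Nakayama's lemma and proposition~\ref{pbound}. \epf

\section{Cyclic covers and minimal resolutions}\label{scover}

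In this section we pass from canonical to log terminal orders. We use a variant of the index one cover of Le Bruyn, Van den Bergh and Van Oystaeyen (see [CHI, section~4]). The variant takes a root of $g$ times an indeterminate, which makes it work when the characteristic of $k$ divides $m$.

\begin{thm}\label{tfrt}
A log terminal order has finite type.
\end{thm}
\pf For a refined model $(X,\cA)$, form the graded algebra
\[ \cA^+=\bigoplus_{i\in\mathbb Z}\cA(if^*K_B)\,t^i. \]
The element $z=t^m/g$ is a central unit, and $\cA^+$ is finite and reflexive over $\cO_X[z^{\pm1}]$. Its centre $\bigoplus\cO_X(\lfloor if^*K_B\rfloor)t^i$ defines a normal scheme $X^+$ with function field $K(t)$. For $X=Z$ we write $B^+$ and $R^+$ for the algebra and its centre. Homogeneous non-units of $R^+$ are nilpotent modulo $\m$, so only one prime of $R^+$ lies over $\m R[z^{\pm1}]$. Let $R'$ be the completed local ring at this prime. It is a normal domain of dimension two, finite over the completion $R_1$ of $R[z]_{\m R[z]}$. Write $B'$, $X'$, $\cA'$ for the base changes to $R'$. We show that $B'$ is canonical.

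Over the generic point of $X$, the algebra $\cA^+$ is Azumaya. Over the generic point of a curve $C$, the ideal $J_C\cA^+$ is invertible, and the quotient by it is strongly $\mathbb Z$-graded with degree zero part $\cA_C/J_C$. An invertible bimodule over a product of division rings comes from an automorphism. So this quotient is Morita equivalent to a product of skew Laurent polynomial rings over division rings. These are principal ideal domains finite over their centres, hence maximal orders. We draw two conclusions. First, arguing as in lemma~\ref{lcomplete}, $B'$ is tame and $(X',\cA')$ is a model of it. Second, by lemma~\ref{lgenus}(3) and proposition~\ref{pterm}, $\cA'$ is terminal at each closed point of $X'$ which lies over the generic point of a curve of $X$.

Trivialise $\omega_{X^+}=\shom_{\cO_X[z^{\pm1}]}(\cO_{X^+},\omega_X[z^{\pm1}])$ generically by the graded projection $K[t^{\pm1}]\to K[z^{\pm1}]$. By (\ref{edual}), the dual of $\cA^+$ is then
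\[ \bigoplus_i\cA(K_\cA+if^*K_B)\,t^i\ \supset\ t^{-1}\cA^+, \]
with equality when $X=Z$. The inclusion holds because $B$ is log terminal. Thus $K_{B'}=\dv t$ and $K_{\cA'}\geq\dv t$.

Let $F$ be an exceptional curve over $R'$. It gives a valuation of $K(t)$ whose residue field has transcendence degree two over $k$. The restriction to $K$ dominates $R$ and has transcendental residue field, so it is an exceptional curve $E$. Choose $X$ containing $E$. The centre of $F$ on $X'$ lies over the generic point of $E$. If it is a closed point, then $a(F)>0$ by (\ref{etrans}). If it is a curve, then $\lambda(F)>0$ by (\ref{elog}). In that case $a(F)>-1/e_F$, while $a(F)\in\frac1{e_F}\mathbb Z$ because $K_{B'}$ is principal. So $a(F)\geq0$ again.

Hence $B'$ is canonical, and it has finite type by corollary~\ref{ccan}. For a reflexive $B$-module $M$, the base change of $\bigoplus_i(\tau^iM)t^i$ is a reflexive $B'$-module. Over $B\otimes_RR_1$ it has $M\otimes_RR_1$ as a summand. So only finitely many indecomposables occur as summands of the modules $M\otimes_RR_1$. Suppose that $M\not\simeq N$ are indecomposable. Any endomorphism of $M\otimes R_1$ which factors through $N\otimes R_1$ lies in $(\rad\End M)\otimes R_1$. This ideal is nilpotent modulo $\m$, so it contains no non-zero idempotent. Thus $M\otimes R_1$ and $N\otimes R_1$ have no common summand, and the theorem follows. \epf

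\begin{cor}\label{cminres}
Every log terminal order has a minimal resolution.
\end{cor}
\pf The class group of $R$ is torsion, by theorem~\ref{tfrt} and lemma~\ref{lgenus}. We first show that any finite set $\mathcal E$ of exceptional curves is the set of exceptional curves of a surface $X_{\mathcal E}$.

Take a regular surface $Y$ containing them. For $E\in\mathcal E$, choose non-exceptional curves $C,C'$ through distinct points of $E$ which lie on no other exceptional curve. Choose $j,j'>0$ so that $jC,j'C'$ are principal on $Z$ and have the same degree on $E$. On $Y$, the divisor $jC-j'C'$ differs from a principal one by a numerically trivial exceptional divisor, which must be zero. We obtain a morphism $Y\to\mathbb P^1_R$ which contracts every exceptional curve except $E$. Let $X_{\mathcal E}$ be the normalised image of the product of these morphisms. On it, the divisors $jC$ are Cartier, numerically independent, and linearly equivalent to exceptional divisors. So every exceptional curve of $X_{\mathcal E}$ is $\mathbb Q$-Cartier, and hence so is $K_\cA$.

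By theorem~\ref{tfinite}, we may take $\mathcal E=\{E\mid a(E)\leq0\}$. A maximal model on $X_{\mathcal E}$ is then terminal by (\ref{etrans}). If $K_\cA\cdot E<0$ for some $E$, contract $E$ by removing it from $\mathcal E$. The old canonical divisor is the pull-back of the new one plus a positive multiple of $E$, so the new model is still terminal. Repeating this, we reach a minimal resolution. \epf

\section{Derived and numerical McKay correspondence}\label{smckay}

We now construct the tilting bundle and prove the theorems of the introduction.

\begin{thm}\label{ttilt}
Let $(X,\cA)$ be a minimal resolution of a log terminal order $B$, and let $T$ be the sum of the special indecomposable modules. Then $\wt T$ is a tilting bundle, and $\RHom(\wt T,-)$ is an $R$-linear equivalence
\[ D^b(\mathrm{coh}\,\cA)\simeq D^b(\mathrm{mod}\,\End_B(T)^{op}). \]
The ring $\End_B(T)$ has finite global dimension.
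\end{thm}
\pf The sheaf $\wt T$ has no higher self-extensions, and its endomorphism ring is $\End_BT$. We must show that it generates. We combine the minimal covers of Auslander and Smal\o\ [AS] with the universal extension used by Van den Bergh [V].

By theorem~\ref{tfrt}, there is a full sheaf $\cP$ such that every full sheaf is a quotient of some $\cP^j$. Choose one with as few indecomposable summands as possible. Let $\mathrm{Gen}\,\cP$ be the class of all quotients of the $\cP^j$. It contains $\wt B$, which is isomorphic to $\cA$ at every completed closed point by corollary~\ref{cterm}. So $\cP$ is locally a generator.

We claim that $\Ext^1(\cP,\cF)=0$ for full $\cF$. Otherwise write $\cP=\cP_1\oplus\cP_2$ with $\cP_1$ indecomposable, and take a non-split extension $\cV$ of $\cP_1$ by $\cF$. As $\cV$ is full, there are surjections $\cP^j\to\cV\to\cP_1$. The components $\cP_1\to\cP_1$ of the composite lie in $\rad\End\cP_1$, which is nilpotent modulo $\m$. Nakayama's lemma gives $\cP_1\in\mathrm{Gen}\,\cP_2$, contrary to the choice of $\cP$.

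Next, $\cP(K_\cA)$ is full. Indeed, it is positive, so it is contained in the full sheaf $\cF$ which agrees with it over $U$. As $\Ext^1(\cP,\cF)=0$, the sequence (\ref{efour}) gives $q(\shom(\cF,\cP(K_\cA)))=0$. This is the reverse inclusion. It follows that $\mathrm{Gen}\,\cP$ is stable under twisting by $K_\cA$.

Let $\cL$ be an ample, globally generated line bundle on $X$. A set of generators for the $R$-module $\Ext^1(\cP\otimes\cL,\cP)$ defines an extension
\[ 0\to\cP^j\to\cN\to\cP\otimes\cL\to0. \]
Since $\Ext^1(\cP,\cP)=0$, we have $\cN\in\mathrm{Gen}\,\cP$ and $\Ext^1(\cN,\cP)=0$. So $\cN$ is a positive lattice for some module $N$, and $\Ext^1(\cN,-)$ vanishes on $\mathrm{Gen}\,\cP$. Positivity gives $\cN\subset\wt N$. The vanishing of $\Ext^1(\cN,\wt N(K_\cA))$ and (\ref{efour}) give $\wt N\subset\cN$. Thus $\cP\oplus\cN$ is the full sheaf of a special module.

Suppose that a complex $\cF$ of quasi-coherent $\cA$-modules has $\RHom(\wt T,\cF)=0$. Then $\shom(\cP,\cF)$ is right orthogonal to $\cO_X\oplus\cL$. As the fibres of $f$ have dimension at most one, $\cO_X\oplus\cL$ generates the derived category of $X$ [V, lemma~3.2.2]. So $\shom(\cP,\cF)$ is acyclic, and hence so is $\cF$.

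Therefore $\wt T$ is a tilting bundle. It gives an equivalence of unbounded derived categories which matches the perfect complexes. For a finite module $W$, the complex $\wt T\otimes^LW$ has coherent cohomology. It is bounded, by generation and the degenerate spectral sequence used in proposition~\ref{pbound}. It is therefore perfect, and so is $W$. This gives the remaining assertions. \epf

\noindent\textbf{Proof of theorem~\ref{tmain}.} Let $B$ be canonical. It has a minimal resolution by corollary~\ref{ccrep}. By corollary~\ref{ccan}, $T$ is the sum of all the indecomposable reflexive modules. So $\End_B(T)^{op}$ is a non-commutative resolution, and theorem~\ref{ttilt} gives (2).

Conversely, assume (2). Then $B$ has finite type, so $K_B$ is $\mathbb Q$-Cartier. The equivalence is $R$-linear, so it matches the objects whose identity map is killed by a power of $\m$. These are the complexes with vertical cohomology on one side, and with finite length cohomology on the other. It commutes with the Serre functors of these subcategories. As in (\ref{esd}), these are the twists by $K_\cA$ and $K_A$, shifted by two. Twisting by $K_A$ permutes the finitely many simple $A$-modules, so it has finite order on the Grothendieck group. Hence for some $j>0$ with $jK_\cA$ Cartier, we have $\chi(S(jK_\cA))=\chi(S)$ for all vertical $S$. This forces $K_\cA\cdot E=0$ for every exceptional $E\subset X$. By negative definiteness the resolution is crepant, and (\ref{etrans}) shows that $B$ is canonical. \epf

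\noindent\textbf{Proof of theorem~\ref{tlt}.} The existence statements are proposition~\ref{plt}, theorem~\ref{tfrt} and corollary~\ref{cminres}. We may take $A=\End_B(M)^{op}$, where $M$ is the sum of all the indecomposables. Let $e\in A$ be the projection onto $T$. By theorem~\ref{ttilt}, $eAe$ has finite global dimension and is derived equivalent to $\cA$. The functor $Ae\otimes^L_{eAe}-$ embeds its bounded derived category in that of $A$, and multiplication by $e$ is a right adjoint. Let $\mathcal C$ be the kernel of this adjoint. As $T$ is a generator in codimension one, $A/AeA$ has finite length. So $\mathcal C$ is generated by the simple modules killed by $e$. The last assertion follows from corollary~\ref{ccan} and theorem~\ref{tmain}. \epf

\noindent\textbf{Proof of theorem~\ref{tnum}.} By theorem~\ref{ttilt}, the number of special indecomposables is the rank of $K_0(\cA)$. It is at most $\rho+r$ by proposition~\ref{pbound}. Taking the genus over $U$ maps $K_0(\cA)$ onto a group of rank $\rho$. The $r$ classes $[\cA(E)]-[\cA]$ lie in the kernel. Their first Chern classes $n^2E$ are independent in the class group of $X$, because a function whose divisor is exceptional is a unit of $R$. So the rank is $\rho+r$. The last assertion is corollary~\ref{ccan}. \epf

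In the setting of [C], $s_C$ is the ratio of the primary to the secondary ramification index. For types $A_{1,2,\zeta}$, $BL_n$, $B_n$, $L_n$, $DL_n$, $BD_n$ and $A_{n,\zeta}$, theorem~\ref{tnum} gives $4$, $n+2$, $n+3$, $n+1$, $n+1$, $n+2$ and $n+1$ indecomposable modules respectively. These agree with the numbers found there case by case.

\vspace{6mm}
\noindent\textbf{\large References}

\begin{itemize}
\item[{[A]}] M. Artin, ``Maximal orders of global dimension and Krull dimension two'', Invent. Math. \textbf{84} (1986).
\item[{[AS]}] M. Auslander, S. Smal\o, ``Preprojective modules over Artin algebras'', J. Algebra \textbf{66} (1980).
\item[{[AV]}] M. Artin, J.-L. Verdier, ``Reflexive modules over rational double points'', Math. Ann. \textbf{270} (1985).
\item[{[C]}] D. Chan, ``McKay correspondence for canonical orders'', arXiv:0707.3481.
\item[{[CHI]}] D. Chan, P. Hacking, C. Ingalls, ``Canonical singularities of orders over surfaces'', Proc. London Math. Soc. \textbf{98} (2009).
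\item[{[CI05]}] D. Chan, C. Ingalls, ``The minimal model program for orders over surfaces'', Invent. Math. \textbf{161} (2005).
\item[{[CI21]}] D. Chan, C. Ingalls, ``The minimal model program for arithmetic surfaces enriched by a Brauer class'', arXiv:2108.03105.
\item[{[CI22]}] D. Chan, C. Ingalls, ``Terminal orders on arithmetic surfaces'', arXiv:2211.05948.
\item[{[D]}] T. De Deyn, ``A stacky resolution of singularities for orders by Azumaya algebras'', arXiv:2606.05137.
\item[{[DM]}] H. Derksen, V. Makam, ``Polynomial degree bounds for matrix semi-invariants'', Adv. Math. \textbf{310} (2017).
\item[{[F]}] W. Fulton, \emph{Intersection theory}, Springer (1984).
\item[{[FIOS]}] E. Faber, C. Ingalls, S. Okawa, M. Satriano, ``On stacky surfaces and noncommutative surfaces'', arXiv:2206.13359.
\item[{[FJ]}] C. Favre, M. Jonsson, \emph{The valuative tree}, Lecture Notes in Math. \textbf{1853} (2004).
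\item[{[GI]}] T. S. Gustavsen, R. Ile, ``Deformations of rational surface singularities and reflexive modules with an application to flops'', arXiv:1609.01033.
\item[{[IQS]}] G. Ivanyos, Y. Qiao, K. V. Subrahmanyam, ``Constructive non-commutative rank computation is in deterministic polynomial time'', arXiv:1512.03531.
\item[{[IU]}] A. Ishii, K. Ueda, ``The special McKay correspondence and exceptional collections'', arXiv:1104.2381.
\item[{[KV]}] M. Kapranov, E. Vasserot, ``Kleinian singularities, derived categories and Hall algebras'', Math. Ann. \textbf{316} (2000).
\item[{[La]}] S. Langton, ``Valuative criteria for families of vector bundles on algebraic varieties'', Ann. of Math. \textbf{101} (1975).
\item[{[L69]}] J. Lipman, ``Rational singularities, with applications to algebraic surfaces and unique factorization'', Publ. Math. IH\'ES \textbf{36} (1969).
\item[{[L78]}] J. Lipman, ``Desingularization of two-dimensional schemes'', Ann. of Math. \textbf{107} (1978).
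\item[{[Re]}] I. Reiner, \emph{Maximal orders}, Academic Press (1975).
\item[{[RV]}] I. Reiten, M. Van den Bergh, ``Two-dimensional tame and maximal orders of finite representation type'', Mem. Amer. Math. Soc. \textbf{80} (1989).
\item[{[V]}] M. Van den Bergh, ``Three-dimensional flops and noncommutative rings'', Duke Math. J. \textbf{122} (2004).
\item[{[Wa]}] J. Wahl, ``Second Chern class and Riemann--Roch for vector bundles on resolutions of surface singularities'', Math. Ann. \textbf{295} (1993).
\item[{[Wu]}] J. Wunram, ``Reflexive modules on quotient surface singularities'', Math. Ann. \textbf{279} (1988).
\end{itemize}

\end{document}
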